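\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\e}{\hat e}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Hydrodynamic limit by coupling]{Lozenge tiling dynamics: a coupling proof of the hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Luby--Randall--Sinclair dynamics on lozenge tilings of the $L\times L$ torus. Laslier and Toninelli proved that, for a $C^2$ initial profile without frozen regions, the diffusively rescaled height function converges to the solution of an explicit non-linear parabolic equation.

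We give a shorter proof of their theorem, under the same hypotheses. The interface is compared with finitely many stationary interfaces driven by the same Poisson clocks. The comparison reduces to the fact that sorting two pairs of numbers does not increase the distance between them. The proof uses no entropy estimate, no limit of space-time averaged measures and no classification of Gibbs states.
\end{abstract}

\maketitle

\section{Introduction}

The surface between two coexisting phases relaxes under thermal noise, and it is customary to model this relaxation by a reversible Markov chain on height functions. The general prediction \cite{Spohn} is that, on the diffusive scale, the height solves
\begin{equation}\label{eq:general}
\partial_t\psi=\mu(\nabla\psi)\sum_{i,j}\sigma_{i,j}(\nabla\psi)\,\partial_i\partial_j\psi ,
\end{equation}
where $(\sigma_{i,j})$ is the Hessian of the surface tension and $\mu$ is a mobility. Few cases are proved for two-dimensional interfaces. The first was the Ginzburg--Landau model with strictly convex potential, treated by Funaki and Spohn \cite{FS}, for which $\mu$ is constant.

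The interfaces of this paper are lozenge tilings. Lozenges of one type form a system of interlaced particles, and every allowed jump of length $n$ has rate proportional to $1/n$. Luby, Randall and Sinclair \cite{LRS} chose these rates so that the mean volume between two coupled interfaces does not grow, and Wilson \cite{Wilson} found the order of the mixing time. See \cite{AT} for recent progress on the chain with jumps of length one only.

Laslier and Toninelli predicted the explicit form of \eqref{eq:general} for the long jumps in \cite{LT1}, and proved the hydrodynamic limit on the torus in \cite{LT}. Theirs is the only earlier proof we know of. Following \cite{FS}, they differentiate the $\mathbb L^2$ distance between the interface and the solution of the PDE, and evaluate the derivative on limit points of space-time averages of the law of the process. An entropy production bound shows that these limit points are Gibbs measures. They are then decomposed into ergodic components, which are identified by Sheffield's uniqueness theorem \cite{Sheffield}; extremal slopes need a separate argument. Finally, an identity of Chhita and Ferrari \cite{CF} makes the derivative explicit, and its sign is checked.

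\medskip

Our proof never identifies the local law of the interface. We cover space-time by small patches on which the solution of the PDE has almost constant slope. On each patch we run a \emph{stationary} interface of that slope with the same clocks, and we add its fluctuation to the solution of the PDE before measuring the $\mathbb L^2$ distance. The derivative of this corrected distance is controlled by an elementary inequality that holds for \emph{every} pair of tilings (Proposition \ref{prop:sort}). The only average that has to be identified then concerns the stationary interfaces, and it is given by the ergodic theorem. Besides classical parabolic theory, we quote only the existence of the determinantal Gibbs measures (Theorem \ref{th:gibbs}). In particular, the identity from \cite{CF} is recovered from stationarity.

Several ideas are borrowed. Adding a stationary corrector to the limit profile is the method of oscillating test functions, or two-scale expansion, of homogenization theory \cite{MT}. The work closest to ours in method is that of Armstrong and Dario \cite{AD}, who use stationary Langevin dynamics as correctors for the Ginzburg--Landau model; see also \cite{CDS}. Couplings with stationary copies are also used in \cite{FS,Rez}. In \cite{FS,AD} the contraction comes from uniform convexity of the potential. Its substitute here, Proposition \ref{prop:sort}, is a local and quadratic version of the volume contraction of \cite{LRS}, in the spirit of \cite{CT}. From \cite{LT} we keep the treatment of the PDE and the idea of bounding the jump lengths through the $\mathbb L^2$ norm of the height. Both are proved again below.

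\subsection*{Organization of the article}
Section \ref{sec:model} contains the definitions and the theorem, and Section \ref{sec:PDE} deals with the PDE. Section \ref{sec:gen} contains two deterministic computations. The stationary interfaces are built in Section \ref{sec:stat}, and the convergence is proved in Section \ref{sec:end}.

\section{Model and results}\label{sec:model}

\subsection{Dimers and height functions}
Let $\e_1=(1,0)$, $\e_2=(0,1)$ and $\e=\e_1+\e_2$; in \cite{LT} the last vector is $-\e_3$. We write $|\cdot|$ for the sup norm on $\mathbb R^2$ and $\partial_{\e}=\partial_1+\partial_2$. The triangular lattice has vertex set $\mathbb Z^2$ and edges in the directions $\e_1,\e_2,\e$. The edges of the dual honeycomb lattice that cross them have types $1,2,3$ respectively.

A \emph{height function} is a map $h:\mathbb Z^2\to\mathbb Z$ whose increments along $\e_1$, $\e_2$ and $\e$ lie in $\{0,1\}$. We extend it to $\mathbb R^2$ affinely on each triangle. Up to additive constants, height functions are in bijection with dimer coverings of the honeycomb lattice, that is, with lozenge tilings: a dimer of type $1$ or $2$ corresponds to an increment $1$, and a dimer of type $3$ to an increment $0$.

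Points $u,v\in\mathbb Z^2$ are called \emph{sites}. A unit \emph{square} is identified with its center $x=u+\e/2$. It is a \emph{particle} if $h(u+\e)=h(u)$. For a function $f$ we put
\[
\Box f(x)=f(u+\e_1)+f(u+\e_2)-f(u)-f(u+\e),\qquad u=x-\e/2 .
\]
This is a discretization of $-\partial_1\partial_2$. The formula makes sense at every point of $\mathbb R^2$, and $\sum_x f_1(x)\Box f_2(x)=\sum_u f_2(u)\Box f_1(u)$ for periodic functions, the sums being over the squares and the sites of one period.

Let $\mathbb T=\{r\in\mathbb R^2:r_1,r_2,r_3>0\}$, where always $r_3:=1-r_1-r_2$. Given $\bar\rho^{(L)}\in\mathbb T\cap L^{-1}\mathbb Z^2$, the tilings of the $L\times L$ torus with dimer densities $\bar\rho^{(L)}$ are described by the height functions for which
\[
H(u):=h(u)-\bar\rho^{(L)}\cdot u
\]
is $L\mathbb Z^2$-periodic. Unless a range is indicated, $\sum_u$ and $\sum_x$ run over the $L^2$ sites and the $L^2$ squares of this torus.

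\subsection{The dynamics}
\begin{Definition}\label{def:rates}
For each set $T$ of $n$ consecutive sites of the torus in direction $\e$, and each sign, the move $h\to h\pm{\bf 1}_T$ has rate $L^2/(2n)$, provided that the result is a height function.
\end{Definition}
Such a move is a jump of one particle by $\pm n\e$ that respects the interlacement. Thus $H(u,t)=h(u,t)-\bar\rho^{(L)}\cdot u$ is the process of \cite{LT}: the initial height plus the integrated particle current through $u$.

We index the moves by squares. For $x=u+\e/2$ let
\[
a_x=h(u+\e_1)-h(u),\qquad b_x=h(u+\e_2)-h(u),\qquad \epsilon_x=\Box h(x).
\]
Then $\epsilon_x=1$ if $a_x=b_x=1$; $\epsilon_x=-1$ if $a_x=b_x=0$ and $x$ is not a particle; and $\epsilon_x=0$ otherwise. In terms of the positive and negative parts $\epsilon_x^\pm$,
\begin{equation}\label{eq:minmax}
h(u)+\epsilon_x^+=\min_{i=1,2}h(u+\e_i),\qquad h(u+\e)-\epsilon_x^-=\max_{i=1,2}h(u+\e_i).
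\end{equation}
If $\epsilon_x\ne0$, let $k_x$ be the least $n\ge1$ such that $x-n\epsilon_x\e$ is a particle. The \emph{tower} $T_x$ consists of the $k_x$ sites on the segment between $x$ and this particle, so that
\begin{equation}\label{eq:bary}
\text{the barycenter of }T_x\text{ is }x-\epsilon_xk_x\e/2 .
\end{equation}
If $\epsilon_x=0$ we set $k_x=0$ and $T_x=\emptyset$. We write $\av fT$ for the average of $f$ over $T$, with $\av f\emptyset=0$.

The allowed moves are exactly $h\to h+\epsilon_x{\bf 1}_{T_x}$. Indeed, $T$ can be raised if and only if $h(v+\e_i)=h(v)+1$ for all $v\in T$, $i=1,2$, and the square that precedes $T$ in direction $\e$ is a particle. (These conditions imply $h(v-\e_i)=h(v)$ on $T$.) They force $T=T_x$ with $\epsilon_x=1$. Conversely they hold for such a tower, because $h$ grows at the maximal speed along it. Lowering is symmetric, via $h\mapsto-h(-\,\cdot)$.

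All interfaces in this paper are driven by the same clocks, as in \cite{LRS,Wilson}.
\begin{Definition}[Coupling]\label{def:coupling}
Each square $x$ of the torus carries two independent Poisson clocks of rate $L^2/2$, labelled $+1$ and $-1$, independently of the other squares. Each ring has an independent mark, uniform in $[0,1]$. An interface performs its move at $x$ when the clock labelled $\epsilon_x$ rings with a mark at most $1/k_x$.
\end{Definition}
We write the joint generator as $L^2\sum_x\cL_x$, where $\cL_x$ accounts for the two clocks at $x$.

\subsection{Hydrodynamic limit}
\begin{Assumption}\label{ass}
As $L\to\infty$, $\bar\rho^{(L)}\to\bar\rho\in\mathbb T$ and $L^{-1}H(\lfloor Ly\rfloor,0)\to\psi_0(y)$ for every $y\in[0,1]^2$. The function $\psi_0$ is $\mathbb Z^2$-periodic and $C^2$, and $\nabla\psi_0+\bar\rho$ takes values in a compact convex set $\mathcal A\subset\mathbb T$.
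\end{Assumption}
For $r\in\mathbb T$ put $s_i=\sin(\pi r_i)$, $i=1,2,3$, and
\begin{equation}\label{eq:W}
V(r)=\frac{s_1s_2}{\pi s_3},\qquad W(r)=\Big(\frac{V(r)}2-\frac{r_2}4,\ \frac{V(r)}2-\frac{r_1}4\Big).
\end{equation}
This is the function $W$ of \cite{LT}, since $\pi V=\frac12\sin(2\pi r_2)-s_2^2\cot(\pi(r_1+r_2))$.

\begin{Theorem}[{Laslier and Toninelli \cite[Th. 2.7]{LT}}]\label{th:main}
Under Assumption \ref{ass} the following hold.
\begin{enumerate}
\item[(i)] The problem
\begin{equation}\label{eq:PDE}
\partial_t\psi={\rm div}\,W(\nabla\psi+\bar\rho),\qquad\psi(\cdot,0)=\psi_0,
\end{equation}
has a unique periodic classical solution on $\mathbb R^2\times[0,\infty)$. It is $C^2$ in space and $C^1$ in time, and $\rho:=\nabla\psi+\bar\rho$ is continuous with values in $\mathcal A$.
\item[(ii)] For every $t>0$,
\[
D_L(t):=\frac1{L^2}\,\E\sum_u\Big(\frac{H(u,t)}L-\psi\Big(\frac uL,t\Big)\Big)^2\longrightarrow0\qquad\text{as }L\to\infty .
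\]
\end{enumerate}
\end{Theorem}
The proof gives (ii) uniformly on bounded time intervals.

\subsection{Sketch of the proof}
By \eqref{eq:W}, the equation reads
\begin{equation}\label{eq:PDE2}
2\partial_t\psi=-\partial_1\partial_2\psi+\partial_{\e}\big(V(\rho)\big).
\end{equation}
Let $g=H-L\psi(\cdot/L)$. Take a partition of unity $(\chi_j)$ such that $\rho$ is close to a constant $r^j$ on the support of $\chi_j$, and let $\xi_j$ be the fluctuation of a stationary interface of slope $r^j$. We differentiate $\sum_j\sum_u\chi_j(g-\xi_j)^2$ in time. If $\chi_j$ is treated as a constant, Proposition \ref{prop:sort} leaves only the curvature of $\psi$, which gives the first term on the right of \eqref{eq:PDE2}. The variation of $\chi_j$ along the towers of $h$ is negligible, because $\sum_j\chi_j=1$. Its variation along the stationary towers, for which $k_x$ has mean $2V(r^j)$, gives $\partial_{\e}\sum_j\chi_jV(r^j)$. This is weakly close to the second term of \eqref{eq:PDE2}.

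\section{The limit PDE}\label{sec:PDE}

We prove (i) by modifying the coefficients outside $\mathcal A$, as in \cite[Sec. 3]{LT}. Two classical facts are used.
\begin{enumerate}
\item[(P1)] Let $A$ be a smooth map from $\mathbb R^2$ to the positive definite matrices, constant outside a compact set. For periodic $C^2$ initial data, $\partial_t\psi={\rm tr}(A(\nabla\psi)D^2\psi)$ has a global periodic solution, smooth for $t>0$, with $\psi$ and $\nabla\psi$ H\"older continuous on each strip $\mathbb R^2\times[0,\tau]$. See \cite[Ch. XII]{Lieberman}, in particular Theorem 12.16 and the subsequent remarks.
\item[(P2)] Let $B(y,t)$ be bounded, uniformly elliptic and H\"older continuous on such a strip. For continuous initial data $f$ of at most linear growth, $\partial_t\phi={\rm tr}(BD^2\phi)$ has a unique solution of at most linear growth, $P_tf(y)=\int\Gamma_t(y,z)f(z)dz$, and $|D^2_y\Gamma_t(y,z)|\le Ct^{-2}\exp(-|y-z|^2/(Ct))$. If $f$ is smooth and periodic, $D^2P_tf$ is continuous up to $t=0$. See \cite[Ch. IV]{LSU}.
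\end{enumerate}

From $\pi V=(\cot\pi r_1+\cot\pi r_2)^{-1}$ we get $\nabla V=(s_2^2,s_1^2)/s_3^2$. The $s_i$ are the sides of a triangle with angles $\pi r_i$. By the law of cosines, the symmetric part of the Jacobian of $W$ is therefore
\begin{equation}\label{eq:ell}
\frac1{2s_3^2}\begin{pmatrix}s_2^2&s_1s_2\cos\pi r_3\\ s_1s_2\cos\pi r_3&s_1^2\end{pmatrix},
\end{equation}
which is positive definite. As $\mathbb T$ is convex, two solutions satisfy
\[
\frac d{dt}\int(\psi-\tilde\psi)^2=-2\int(W(\rho)-W(\tilde\rho))\cdot(\rho-\tilde\rho)\le0,
\]
and uniqueness follows.

For existence, interpolate between \eqref{eq:ell} and the identity matrix with a cut-off that is compactly supported in $\mathbb T$ and equals $1$ on $\mathcal A$. Call the result $A(r-\bar\rho)$ and let $\psi$ be given by (P1). Each directional derivative of $\psi$ solves, for $t>0$, a linear parabolic equation without zeroth-order term, so its maximum does not increase. Since $\mathcal A$ is an intersection of half-planes, $\rho$ stays in $\mathcal A$. Hence $\psi$ solves \eqref{eq:PDE}.

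It remains to check that $D^2\psi$, and hence $\partial_t\psi$, is continuous at $t=0$. Apply (P2) with $B=A(\nabla\psi)$, so that $\psi=P_t\psi_0$. Affine functions are fixed by $P_t$. Subtracting from $f$ its tangent plane at $y$, we get $|D^2P_tf(y)|\le C\|D^2f\|_\infty$. Approximating $\psi_0$ in $C^2$ by smooth periodic functions then shows that $D^2\psi$ is a uniform limit of continuous functions. \qed

\section{The generator on quadratic functions}\label{sec:gen}

From now on we fix $\tau>0$, consider times $t\le\tau$ and take $L$ large. The letter $C$ denotes constants that depend only on $\tau$, $\psi$, $\bar\rho$ and $\mathcal A$. Heights change by at most one at each clock ring, so all their moments are finite.

\subsection{One interface}
The next identity is a square-by-square form of a computation in \cite[Sec. 4]{LT}. On the torus, its left side is $\cL_x\sum_u\xi(u)^2$.

\begin{Lemma}\label{le:energy}
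Let $h$ be a height function, $r\in\mathbb T$, $c\in\mathbb R$ and $\xi(u)=h(u)-r\cdot u+c$. For every square $x$ with $k_x<\infty$,
\begin{equation}\label{eq:energy}
\av{\epsilon_x\xi+\tfrac12}{T_x}=\tfrac12\Box(\xi^2)(x)+(a_x-r_1)(b_x-r_2)-\frac{r_3}2(k_x+\epsilon_x).
\end{equation}
\end{Lemma}
\begin{proof}
Drop the index $x$. Since $\Box\xi(x)=\epsilon$, both sides are affine in $c$ with slope $\epsilon$. We may thus assume $\xi(u)=0$ at $u=x-\e/2$. Then $\xi(u+\e_1)=a-r_1$ and $\xi(u+\e_2)=b-r_2$, and their sum is $S+\epsilon$, where $S=\xi(u+\e)$. The first two terms on the right of \eqref{eq:energy} add up to
\[
\tfrac12\big((S+\epsilon)^2-S^2\big)=\epsilon S+\tfrac12\epsilon^2 .
\]
This settles the case $\epsilon=0$. If $\epsilon\ne0$, the increments of $\xi$ along $\e$ equal $r_3$ across $x$ and within $T$. Hence $S=r_3$ and, by \eqref{eq:bary}, $\av\xi T=r_3(1-\epsilon k)/2$. Both sides equal $\frac12+r_3(\epsilon-k)/2$.
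\end{proof}

\begin{Proposition}\label{prop:apriori}
The process of Theorem \ref{th:main} satisfies
\[
\sup_{t\le\tau}\E\|H(\cdot,t)\|_\infty^2\le CL^2,\qquad\int_0^\tau\E\sum_xk_x\,dt\le CL^2 .
\]
\end{Proposition}
\begin{proof}
Sum \eqref{eq:energy} over the torus with $\xi=H$. The terms $\Box(H^2)$ and $\epsilon_x=\Box H(x)$ sum to zero, so
\[
\E\sum_uH(u,t)^2+\frac{\bar\rho_3^{(L)}}2L^2\int_0^t\E\sum_xk_x\,ds\le\sum_uH(u,0)^2+tL^4\le CL^4 .
\]
Both bounds follow, since $\bar\rho^{(L)}_3\to\bar\rho_3>0$ and $\max H-\min H\le2L$.
\end{proof}

\subsection{Two coupled interfaces}
Fix a square $x$ and two height functions $h,h'$. Denote their data at $x$ by $(\epsilon,k,T)$ and $(\epsilon',k',T')$, with $k,k'$ finite. Suppose that a function $w$ on the torus has the same jumps as $h-h'$. Then
\begin{equation}\label{eq:Lw}
\cL_x\sum_uw(u)^2=\epsilon\av wT-\epsilon'\av w{T'}+\gamma,
\end{equation}
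where
\[
\gamma=\begin{cases}1-\dfrac{\min(k,k')}{\max(k,k')}&\text{if }\epsilon=\epsilon'\ne0,\\[2mm] \frac12(|\epsilon|+|\epsilon'|)&\text{otherwise.}\end{cases}
\]
Here $\gamma$ collects the squares of the jumps. In the second case the interfaces never jump together. In the first case, if $k\ge k'$, they jump together at rate $\frac1{2k}$, which changes $k-k'$ values of $w$, and $h'$ jumps alone at rate $\frac1{2k'}-\frac1{2k}$, which changes $k'$ values.

For an arbitrary function $w$ define
\begin{equation}\label{eq:R}
R(w)=\epsilon\av wT-\epsilon'\av w{T'}+\gamma-\tfrac12\Box(w^2)(x).
\end{equation}
The following inequality is the main point of the proof.

\begin{Proposition}\label{prop:sort}
If $d=h-h'+c$ with $c\in\mathbb R$, then $R(d)\le0$.
\end{Proposition}
\begin{proof}
Let $u=x-\e/2$, $\alpha=\epsilon^+-(\epsilon')^+$ and $\beta=\epsilon^--(\epsilon')^-$. We claim that
\begin{equation}\label{eq:base}
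\epsilon\av dT-\epsilon'\av d{T'}+\gamma\le\alpha\,d(u)-\beta\,d(u+\e)+\tfrac12(\alpha^2+\beta^2).
\end{equation}
Follow $T$ away from $x$, starting at $u$ if $\epsilon=1$ and at $u+\e$ if $\epsilon=-1$. At each step $\epsilon h$ drops by $1$ and $\epsilon h'$ by at most $1$. So $\epsilon d$ does not increase, and it drops by $1$ at each particle of $h'$. Likewise $-\epsilon'd$ does not increase along $T'$. Bounding each average by its first term gives $\alpha d(u)-\beta d(u+\e)$. Unless $\epsilon=\epsilon'\ne0$ we have $\gamma=\frac12(\alpha^2+\beta^2)$, and \eqref{eq:base} follows. If $\epsilon=\epsilon'\ne0$ and, say, $k\ge k'$, the last $k-k'$ sites of $T$ lie beyond a particle of $h'$. This improves the bound on $\epsilon\av dT$ by $(k-k')/k=\gamma$, and \eqref{eq:base} follows again.

Completing the squares in \eqref{eq:base}, we obtain
\[
2R(d)\le(d(u)+\alpha)^2+(d(u+\e)-\beta)^2-d(u+\e_1)^2-d(u+\e_2)^2 .
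\]
Put $p_i=h(u+\e_i)+c$ and $p'_i=h'(u+\e_i)$. By \eqref{eq:minmax}, the right side equals
\[
(\min p-\min p')^2+(\max p-\max p')^2-(p_1-p_1')^2-(p_2-p'_2)^2 .
\]
This is $0$ if the two pairs are in the same order, and $-2|p_1-p_2||p'_1-p'_2|$ otherwise.
\end{proof}

\section{Stationary interfaces}\label{sec:stat}

\subsection{Gibbs states}
The vertices of the honeycomb lattice are the triangles $\mathsf b_u=(u,u+\e_1,u+\e)$ and $\mathsf w_u=(u,u+\e_2,u+\e)$. Edges of types $1,2,3$ join $\mathsf b_u$ to $\mathsf w_{u-\e_2}$, $\mathsf w_{u+\e_1}$, $\mathsf w_u$ respectively.

\begin{Theorem}[\cite{KOS,Kenyon}]\label{th:gibbs}
For every $r\in\mathbb T$ there is a translation invariant, ergodic probability measure $\pi_r$ on dimer coverings of the plane with the following properties. Given the configuration outside a finite set of edges, it is uniform on the compatible coverings. An edge of type $i$ is a dimer with probability $r_i$. Distinct edges $\mathsf b_{u_l}\mathsf w_{v_l}$ of types $i_l$, $l\le n$, are all dimers with probability $s_{i_1}\cdots s_{i_n}\det(G(v_l-u_m))_{l,m\le n}$, where
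\[
G(n_1,n_2)=\oint_{|\zeta|=1}\oint_{|\omega|=1}\frac{\zeta^{n_1}\omega^{-n_2}}{s_3+s_1\omega+s_2\zeta}\,\frac{d\omega}{2\pi i\omega}\,\frac{d\zeta}{2\pi i\zeta}.
\]
\end{Theorem}

\begin{Lemma}\label{le:gibbs}
For all squares $x$, sites $u\ne v$ and $\ell>0$,
\begin{gather}
\pi_r\big((a_x-r_1)(b_x-r_2)\big)=r_3V(r),\label{eq:cov}\\
\pi_r\big(|h(v)-h(u)-r\cdot(v-u)|\ge\ell\big)\le4\exp\Big(-\frac{\ell^2}{2|v-u|}\Big).\label{eq:conc}
\end{gather}
Moreover $\pi_r(k_x^2)<\infty$.
\end{Lemma}
\begin{proof}
For $n_2=-1$ the integral over $\omega$ equals $1/s_1$ if $|s_3+s_2\zeta|<s_1$, and $0$ if $|s_3+s_2\zeta|>s_1$. By the law of cosines, the first case is $|\arg(-\zeta)|<\pi r_1$. This and the symmetric computation give
\begin{equation}\label{eq:sine}
s_1G(n,-1)=(-1)^n\frac{\sin(\pi r_1n)}{\pi n},\qquad s_2G(1,n)=(-1)^n\frac{\sin(\pi r_2n)}{\pi n}.
\end{equation}
The covariance in \eqref{eq:cov} is that of the edges $\mathsf b_0\mathsf w_{-\e_2}$ and $\mathsf b_{-\e_1}\mathsf w_0$, namely $-s_1s_2G(1,-1)G(0,0)$. As $G(1,-1)=-1/\pi$ and $G(0,0)=r_3/s_3$, this is $r_3V(r)$.

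Let $N=h(n\e_1)-h(0)$, the number of dimers on $n$ consecutive edges of type $1$. By \eqref{eq:sine}, $\pi_r(e^{\lambda N})=\det(I+(e^\lambda-1)K)$, where $K$ is the $n\times n$ matrix with entries $\sin(\pi r_1(l-m))/(\pi(l-m))$. It is a compression of an orthogonal projection, so its eigenvalues lie in $[0,1]$, and their mean is $r_1$. The inequality between arithmetic and geometric means yields
\[
\pi_r(e^{\lambda N})\le(1+(e^\lambda-1)r_1)^n\le e^{\lambda nr_1+n\lambda^2/8},\qquad\lambda\in\mathbb R .
\]
Hence $\pi_r(|N-nr_1|\ge\ell/2)\le2e^{-\ell^2/(2n)}$. The same holds in direction $\e_2$, and \eqref{eq:conc} follows by joining $u$ to $v$ with two segments.

Finally, if $k_x>n$ then $h(v+n\e)-h(v)-r\cdot n\e=r_3n$ for one of two given sites $v$. By \eqref{eq:conc}, $k_x$ has exponential tails.
\end{proof}

\subsection{Stationary dynamics in a box}\label{sec:box}
Fix $r\in\mathbb T$ and $y\in\mathbb R^2$, and let
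\[
\Lambda=\{z:|z-Ly|\le L/4\},\qquad\Lambda^0=\{z:|z-Ly|\le L/8\}.
\]
We identify the torus with the fundamental domain centered at $Ly$. Sample a height function $h'$ of the plane from $\pi_r$, independently of the clocks, normalized to vanish at a site $u_0$ just outside $\Lambda$. Let it evolve by Definition \ref{def:coupling}, but suppress every move whose tower is not contained in $\Lambda$. Heights outside $\Lambda$ do not change and the rates are symmetric. By the conditional uniformity in Theorem \ref{th:gibbs}, the law of $h'$ does not depend on time.

We write $(\epsilon'_x,k'_x,T'_x)$ for the data of $h'$ at $x$, replaced by $(0,0,\emptyset)$ if the move is suppressed. The \emph{fluctuation} of $h'$ is the function on the torus
\[
\xi(z)=\big(h'(z)-r\cdot(z-u_0)\big){\bf 1}_{z\in\Lambda}.
\]
Always $k'_x\le L$ and $|\xi|\le2L$. Let $\cG$ be the event that $|\xi(u)|\le L^{2/3}$ at every site.

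\begin{Proposition}\label{prop:stat}
The following hold at each fixed time.
\begin{enumerate}
\item[(a)] $\mathbb P(\cG^c)\le4L^2\exp(-L^{1/3}/2)$, and $\max_xk'_x=O(L^{2/3})$ on $\cG$.
\item[(b)] $\E k'_x\le2V(r)$ for every $x$, and
\begin{equation}\label{eq:erg}
\lim_{L\to\infty}\E\sup_f\Big(\frac1{L^2}\sum_xf(x)\big(k'_x-2V(r)\big)\Big)^2=0,
\end{equation}
where $f$ ranges over the $L^{-1}$-Lipschitz functions that vanish outside $\Lambda^0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
\emph{Claim (a).} The probability bound is \eqref{eq:conc} with a union bound. Inside $\Lambda$, $\xi$ has slope $r_3$ along any tower of $h'$. So on $\cG$ no tower has more than $1+2L^{2/3}/r_3$ sites in $\Lambda$. This proves (a), and it also shows that
\begin{equation}\label{eq:free}
\text{on $\cG$, no move at a square of $\Lambda^0$ is suppressed.}
\end{equation}

\emph{Claim (b) with $\kappa:=\pi_r(k_x)$ in place of $2V(r)$.} Suppression only decreases $k'_x$, so $\E k'_x\le\kappa$. By (a) and \eqref{eq:free}, in the limit we may replace $k'_x-\kappa$ by the translation invariant field $X_x=k_x(h')-\kappa$, defined without suppression. Let $X^{n}_x$ be the average of $X_{x+v}$ over $v\in\{1,\dots,n\}^2$. For $n\le L/8$, every admissible $f$ satisfies $|f|\le1$ and
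\[
\Big|\sum_xf(x)X_x\Big|\le\sum_{x\in\Lambda}|X^{n}_x|+\frac nL\sum_{x\in\Lambda}|X_x| .
\]
Divide by $L^2$, let $L\to\infty$ and then $n\to\infty$. The claim follows because $X^n_x\to0$ in mean square, by the ergodic theorem.

\emph{The value of $\kappa$.} Let $\chi(z)=\chi_0(z/L-y)$, where $\chi_0\ge0$ is smooth, non-zero and supported in $[-\frac18,\frac18]^2$. By stationarity,
\[
0=\E\sum_x\cL_x\sum_u\chi(u)\xi(u)^2=\E\sum_x\av{\chi\,(\epsilon'_x\xi+\tfrac12)}{T'_x}.
\]
Each summand is $O(L)$, so $\cG^c$ is negligible. On $\cG$, replacing $\chi$ by $\chi(x)$ in a summand costs $O(L^{-1/3}k'_x)$. By \eqref{eq:free} we can then apply Lemma \ref{le:energy}. Its first term contributes $\frac12\sum_u\xi(u)^2\Box\chi(u)=O(L^{4/3})$. The other terms have bounded second moments, so for them we may remove the restriction to $\cG$. Thus
\[
0=\sum_x\chi(x)\,\pi_r\Big((a_x-r_1)(b_x-r_2)-\frac{r_3}2(k_x+\epsilon_x)\Big)+o(L^2).
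\]
Now $\sum_x\chi(x)$ is of order $L^2$, and $\epsilon_x=a_x-a_{x+\e_2}$ has mean zero. By \eqref{eq:cov}, $\kappa=2V(r)$.
\end{proof}
The identity $\kappa=2V(r)$ was known, by a combinatorial argument: see \cite{CF} and \cite[Prop. 14]{LT1}.

\section{Conclusion of the proof of Theorem \ref{th:main}}\label{sec:end}

\subsection{The corrected distance}
For a function $F$ on $(\mathbb R/\mathbb Z)^2\times[0,\tau]$ we abbreviate $F[z]=F(z/L,t)$; derivatives are taken before this substitution. Omitting time from the notation, set
\[
\Psi(z)=L\psi[z]+\bar\rho^{(L)}\cdot z,\qquad g=h-\Psi,\qquad M=1+\|g\|_\infty/L .
\]
The function $g$ is periodic and $C$-Lipschitz, and $D_L=L^{-4}\E\sum_ug(u)^2$. Proposition \ref{prop:apriori} gives $\E M^2\le C$. The convergence in Assumption \ref{ass} is uniform, because the functions involved are uniformly Lipschitz. Hence $D_L(0)\to0$.

Fix $\delta\in(0,1/8)$. Since $\rho$ is continuous, there are a finite smooth partition of unity $(\chi_j)$ of $(\mathbb R/\mathbb Z)^2\times[0,\tau]$, points $y^j$ and slopes $r^j\in\mathcal A$ such that
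\begin{equation}\label{eq:patch}
|y-y^j|\le1/8\quad\text{and}\quad|\rho(y,t)-r^j|\le\delta\quad\text{on the support of }\chi_j .
\end{equation}
For each $j$, run the stationary interface of Section \ref{sec:box} with parameters $r^j,y^j$, using the clocks of $h$. Denote the associated objects by $h_j,\xi_j,k^j_x,\Lambda_j,\Lambda_j^0,\cG_j$, and let now $\cG=\bigcap_j\cG_j$.

Constants $C$ do not depend on $\delta$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $L\to\infty$ with $\delta$ fixed, and they are uniform in the time, the position and the configurations. Define
\[
w_j=g-\xi_j,\qquad q_j=w_j^2-g^2=\xi_j^2-2g\xi_j,
\]
and
\begin{equation}\label{eq:E}
\cE=\sum_j\sum_u\chi_j[u]\,w_j(u)^2=\sum_ug(u)^2+\sum_j\sum_u\chi_j[u]\,q_j(u).
\end{equation}
We have $q_j=O(ML^{5/3})$ on $\cG$, and $q_j=O(ML^2)$ always. By Proposition \ref{prop:stat}(a) and the Cauchy--Schwarz inequality, $D_L=L^{-4}\E\cE+o(1)$. Dynkin's formula then gives
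\begin{equation}\label{eq:dynkin}
D_L(t)=\frac1{L^2}\int_0^t\E\,\mathcal D\,ds+o(1),\qquad\mathcal D:=\frac1{L^2}\partial_t\cE+\sum_x\cL_x\cE ,
\end{equation}
where $\partial_t$ acts on $\psi$ and on the $\chi_j$.

\subsection{Its time derivative}
\begin{Proposition}\label{prop:drift}
On $\cG$,
\begin{align}
\mathcal D\le{}&\frac1L\sum_xg(x)\Big(\sum_j\frac{k^j_x}2\,\partial_{\e}\chi_j[x]-\partial_{\e}\big(V(\rho)\big)[x]\Big)\label{eq:mainterm}\\
&+C\delta\sum_x\Big(1+k_x+\sum_j\chi_j[x]k^j_x\Big)+o(1)\sum_x\Big(M+k_x+M\sum_jk^j_x\Big).\label{eq:errors}
\end{align}
\end{Proposition}
\begin{proof}
Since $\sum_j\chi_j=1$, for each square $x$ we can split
\begin{equation}\label{eq:split}
\cL_x\cE=\sum_j\chi_j[x]\,\cL_x\sum_uw_j(u)^2+\sum_j\cL_x\sum_u\big(\chi_j[u]-\chi_j[x]\big)q_j(u).
\end{equation}
When $x$ and $j$ are fixed, we write $(\epsilon,k,T)$ and $(\epsilon',k',T')$ for the data of $h$ and $h_j$ at $x$. Recall that $k'=O(L^{2/3})$ on $\cG$.

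\smallskip
\emph{Step 1: the first term of \eqref{eq:split}.} We claim that, if $\chi_j[x]\ne0$,
\begin{equation}\label{eq:frozen}
\cL_x\sum_uw_j(u)^2\le\tfrac12\Box(w_j^2)(x)+w_j(x)\Box\Psi(x)+C\delta(1+k+k').
\end{equation}
Here $x\in\Lambda^0_j$, so the move of $h_j$ is not suppressed and $\Box w_j(x)=\epsilon-\epsilon'-\Box\Psi(x)$. Let $\tilde w=w_j-w_j(x)$. Definition \eqref{eq:R} gives $R(w_j)=R(\tilde w)+w_j(x)\Box\Psi(x)$. By \eqref{eq:Lw}, the claim is thus
\[
R(\tilde w)\le C\delta(1+k+k').
\]

Suppose first that $k\le\delta L$, and let $d=h-h_j-(h-h_j)(x)$. The points $z$ with $|z-x|\le\delta L$ lie in $\Lambda_j$, and they satisfy $|\nabla\Psi(z)-r^j|\le C\delta$ by \eqref{eq:patch} and the bound on $D^2\psi$. For them,
\[
|\tilde w(z)-d(z)|=|\Psi(z)-\Psi(x)-r^j\cdot(z-x)|\le C\delta|z-x| .
\]
This applies on $T$, on $T'$ and at the four corners of $x$, where $|\tilde w|,|d|\le C$. Hence $R(\tilde w)\le R(d)+C\delta(1+k+k')$, and $R(d)\le0$ by Proposition \ref{prop:sort}.

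Suppose now that $k>\delta L$. From $x$ to the end of $T$ we have $\partial_{\e}h=1\ge\partial_{\e}\Psi$, because $\rho\in\mathcal A$. So $\epsilon(g-g(x))\le0$ on $T$, and $\epsilon\av{\tilde w}T\le2L^{2/3}$. The other terms of $R(\tilde w)$ are $O(1+k')$. Therefore $R(\tilde w)\le O(L^{2/3})\le\delta k$. This proves \eqref{eq:frozen}.

Multiply \eqref{eq:frozen} by $\chi_j[x]$ and sum over $j$ and $x$. As $\sum_x\Box(g^2)(x)=0$ and $\Box(\chi_j[\cdot])=O(L^{-2})$, summation by parts gives
\[
\sum_j\sum_x\chi_j[x]\,\Box(w_j^2)(x)=\sum_j\sum_uq_j(u)\,\Box(\chi_j[\cdot])(u)=O(ML^{5/3}).
\]
Moreover $L\Box\Psi(x)=-\partial_1\partial_2\psi[x]+o(1)$ and $\sum_j\chi_j[x]w_j(x)=g(x)+O(L^{2/3})$. The first term of \eqref{eq:split}, summed over $x$, is thus at most
\begin{equation}\label{eq:step1}
-\frac1L\sum_xg(x)\,\partial_1\partial_2\psi[x]
\end{equation}
plus errors of the form \eqref{eq:errors}.

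\smallskip
\emph{Step 2: the second term of \eqref{eq:split}.} If $h(u)$ and $\xi_j(u)$ jump by $\Delta,\Delta'\in\{0,\pm1\}$, then $q_j(u)$ changes by $-2g(u)\Delta'+O(L^{2/3})(|\Delta|+|\Delta'|)$. The weight $\chi_j[u]-\chi_j[x]$ is $O(k/L)$ on $T$ and $O(k'/L)$ on $T'$. Since the two moves have rates $1/(2k)$ and $1/(2k')$, the $j$-th summand equals
\[
-\epsilon'\av{(\chi_j[\cdot]-\chi_j[x])\,g}{T'}+O(L^{-1/3})(k+k').
\]
By Taylor's formula and the Lipschitz bound on $g$,
\[
(\chi_j[u]-\chi_j[x])\,g(u)=\frac{g(x)}L\,\nabla\chi_j[x]\cdot(u-x)+O\Big(\frac{M|u-x|^2}L\Big).
\]
Average this over $T'$, using \eqref{eq:bary} and $k'=O(L^{2/3})$. The $j$-th summand becomes
\begin{equation}\label{eq:step2}
\frac{g(x)}L\,\frac{k'}2\,\partial_{\e}\chi_j[x]+O(L^{-1/3})(k+Mk').
\end{equation}

\smallskip
\emph{Step 3: the explicit time dependence.} From the second form of \eqref{eq:E} and the uniform continuity of $\partial_t\psi$,
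\begin{equation}\label{eq:step3}
\begin{aligned}
\frac1{L^2}\partial_t\cE&=-\frac2L\sum_ug(u)\,\partial_t\psi[u]+O(ML^{5/3})\\
&=-\frac2L\sum_xg(x)\,\partial_t\psi[x]+o(ML^2).
\end{aligned}
\end{equation}
Add \eqref{eq:step1}, the sum of \eqref{eq:step2} over $j$ and $x$, and \eqref{eq:step3}. Equation \eqref{eq:PDE2} turns the result into the stated bound.
\end{proof}

\subsection{Proof of claim (ii)}
Whether or not $\cG$ occurs, $w_j=O(ML)$ and hence $\cL_x\cE=O(ML)$. Also $q_j=O(ML^2)$ and $k_x,k^j_x\le L$. So both sides of the inequality in Proposition \ref{prop:drift} are always $O(ML^3)$. By Proposition \ref{prop:stat}(a) and Cauchy--Schwarz, that inequality holds in expectation up to an error $o(1)$.

Consider first the terms \eqref{eq:errors}. We have $\E k^j_x\le2\max_{\mathcal A}V$, and $\E(Mk^j_x)=O(1)$ by Lemma \ref{le:gibbs} and Cauchy--Schwarz. Together with Proposition \ref{prop:apriori}, this shows that their expectation, integrated over $[0,\tau]$, is at most $C\delta L^2+o(L^2)$.

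In \eqref{eq:mainterm}, the function $L^{-1}g\,\partial_{\e}\chi_j[\cdot]$ vanishes outside $\Lambda^0_j$ and is $O(M/L)$-Lipschitz. By \eqref{eq:erg} and Cauchy--Schwarz, replacing $k^j_x/2$ by $V(r^j)$ changes the expectation by $o(L^2)$. The dependence between $h$ and $h_j$ does not matter here, because of the supremum in \eqref{eq:erg}. After this replacement, \eqref{eq:mainterm} equals
\[
\frac1L\sum_xg(x)\,\partial_{\e}U[x],\qquad U:=\sum_j\chi_j\big(V(r^j)-V(\rho)\big).
\]
The gradient of $U$ is uniformly continuous, and $|U|\le C\delta$ by \eqref{eq:patch}. Summing by parts,
\[
\frac1L\sum_xg(x)\,\partial_{\e}U[x]=\sum_x\big(g(x-\e)-g(x)\big)U[x]+o(ML^2)\le C\delta L^2+o(ML^2).
\]
Inserting these bounds in \eqref{eq:dynkin}, we obtain
\[
\limsup_{L\to\infty}\ \sup_{t\le\tau}D_L(t)\le C\delta .
\]
Since $C$ does not depend on $\delta$, Theorem \ref{th:main} follows. \qed

\end{document}
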